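\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\sym}{\leftrightarrow}

\begin{document}

\title{Semicomplete comparability digraphs:\\ A short proof of their characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Comparability digraphs were introduced by Gao, Huang and Xu. Their main theorem says
that a semicomplete digraph is a comparability digraph exactly when none of its
implication classes is its own inverse or, equivalently, when its knotting graph is
bipartite. Their proof rests on two long case analyses. We give a short and
self-contained proof. We number the vertices along a spanning acyclic tournament,
choose implication classes greedily, and show that the resulting tournament has no
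directed triangle. This yields an $\mathcal{O}(n^3)$ time recognition algorithm, as
the original proof does. The same tools give a short proof of a second theorem of Gao,
Huang and Xu, that an implication class of a semicomplete digraph which differs from
its inverse contains no circuit.
\end{abstract}

\section{Introduction}

A graph is a {\em comparability graph} if its edges can be oriented transitively. In
such an orientation the two edges of an induced path on three vertices must both enter
or both leave the middle vertex. It is a classical fact that an orientation meeting
these local constraints exists only if a transitive one does \cite{gh}. This fact can
be expressed in terms of knotting graphs \cite{gallai} or implication classes
(cf.~\cite{golumbic}).

Gao, Huang and Xu \cite{ghx} carried these notions over to digraphs. All digraphs here
are finite and loopless. A {\em comparability ordering} of a digraph $D=(V,A)$ is a
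linear ordering $\prec$ of $V$ such that $xy,yz\in A$ implies $xz\in A$ whenever
$x\prec y\prec z$ or $z\prec y\prec x$. A digraph having such an ordering is a
{\em comparability digraph}. Examples in \cite{ghx} show that the classical
characterizations fail for digraphs in general. The main theorem of \cite{ghx}, which
is Theorem~\ref{main} below, says that they all hold for {\em semicomplete} digraphs,
that is, digraphs with at least one arc between any two vertices.

The only earlier proof of this theorem that we know is the original one, which has
three stages. The first is a Triangle Lemma for semicomplete digraphs
\cite[Lemma~3.2]{ghx}. The second excludes circuits from a single implication class
\cite[Lemma~3.6 and Theorem~3.7]{ghx}. Each of these takes a long case analysis. The
third stage examines shortest circuits in a union of implication classes
\cite[Lemma~4.2]{ghx}.

Our proof replaces the three stages by four lemmas of a few lines each and one
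extremal argument. It follows the lexicographic method which Hell and Huang \cite{hh}
developed for comparability graphs: decide the implication classes in a fixed order,
and show that any directed triangle leads to an earlier one. What is new is the choice
of the order, together with Lemma~\ref{nonsym}, which explains why this choice works.
We number the vertices so that all non-symmetric arcs go forward, and we consider a
pair of vertices only after all other pairs in the interval that it spans. If a
directed triangle of the tournament we construct involves a non-symmetric arc of $D$,
then the pair formed by its first and last vertices turns out to be alone in its
implication class. Its direction can therefore be chosen to avoid the triangle. All
other triangles behave as they do in graphs.

Section~\ref{ik} contains the definitions and the easy parts of the theorem. The four
lemmas are proved in Section~\ref{triples}. In Section~\ref{recog} we give the
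algorithm and complete the proof. Section~\ref{single}, which the main theorem does
not depend on, recovers the result of \cite{ghx} on a single implication class.
Section~\ref{conclusion} raises a question on the running time. No result of
\cite{ghx}, and no result on comparability graphs, is assumed.

\section{Implication classes and the knotting graph}
\label{ik}

The definitions and facts in this section come from \cite{ghx}, where they are
modelled on those for graphs \cite{gallai,golumbic}. We include the proofs for
completeness.

Let $D=(V,A)$ be a digraph and let $Z_D$ consist of all ordered {\em pairs} $(x,y)$
with $xy\in A$ or $yx\in A$. Let $\Gamma$ be the smallest reflexive and symmetric
relation on $Z_D$ such that, for distinct vertices $x,y,z$,
\[(y,x)\,\Gamma\,(y,z)\ \mbox{ and }\ (x,y)\,\Gamma\,(z,y)
\quad\mbox{whenever } xy,yz\in A \mbox{ and } xz\notin A.\]
The {\em implication classes} of $D$ are the classes of the transitive closure of
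$\Gamma$. We write $\mathcal{I}(D)$ for the set of these classes and $[x,y]$ for the
class of $(x,y)$. A class is {\em trivial} if it has just one pair. The {\em inverse}
$I^{-1}=\{(y,x):(x,y)\in I\}$ of a class $I$ is again a class. Thus $[x,y]=[u,v]$ is
equivalent to $[y,x]=[v,u]$, and we use this without mention. Note also that reversing
all arcs of $D$ does not change $\Gamma$. A {\em circuit} of length $k\geq 2$ consists
of pairs $(x_0,x_1),(x_1,x_2),\dots,(x_{k-1},x_0)$.

An {\em orientation} is a set $T\subseteq Z_D$ which contains exactly one of
$(x,y),(y,x)$ for each $(x,y)\in Z_D$. We call $T$ {\em consistent} if it is a union
of implication classes. For this it is enough that $T$ contains both or neither of
$(y,x),(y,z)$ whenever $(y,x)\,\Gamma\,(y,z)$, since the same then holds for
$(x,y),(z,y)$.

\begin{prop}\label{order}
A linear ordering $\prec$ of $V$ is a comparability ordering of $D$ if and only if the
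orientation $T_\prec=\{(x,y)\in Z_D: x\prec y\}$ is consistent.
\end{prop}
\begin{proof}
Both conditions say that $y$ does not lie between $x$ and $z$ when $x,y,z$ are
distinct, $xy,yz\in A$ and $xz\notin A$.
\end{proof}

Pairs $(x,y)$ and $(x,z)$ are {\em knotted} if
$(x,y_0)\,\Gamma\,(x,y_1)\,\Gamma\cdots\Gamma\,(x,y_k)$ for some vertices
$y=y_0,y_1,\dots,y_k=z$. This is an equivalence relation on $Z_D$, and we denote the
equivalence class of $(x,y)$ by $x^y$. The {\em knotting graph} $\tilde K_D$ has these
equivalence classes as vertices, and has an edge $x^yy^x$ for every two adjacent
vertices $x,y$ of $D$. A {\em closed knotting walk} of length $p$ is a cyclic sequence
$x_0,x_1,\dots,x_{p-1}$ in which $(x_i,x_{i-1})$ and $(x_i,x_{i+1})$ are knotted for
every $i$ modulo $p$.

\begin{prop}\label{knot}
For any digraph $D$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\tilde K_D$ is bipartite;
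\item[(b)] every closed knotting walk in $D$ has even length;
\item[(c)] no $I\in\mathcal{I}(D)$ satisfies $I=I^{-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
The condition on a closed knotting walk is that $x_i^{x_{i-1}}=x_i^{x_{i+1}}$ for all
$i$. So these walks correspond to the closed walks of the same length in $\tilde K_D$,
and (a) is equivalent to (b).

Orientations $T$ correspond bijectively to orientations of $\tilde K_D$, the edge
$x^yy^x$ being directed away from $x^y$ when $(x,y)\in T$. Moreover, $T$ is consistent
exactly when each vertex of $\tilde K_D$ becomes a source or a sink. Hence a
consistent orientation exists if and only if (a) holds. On the other hand, a
consistent orientation amounts to taking one of $I,I^{-1}$ and omitting the other for
each class $I$, and this is possible if and only if (c) holds.
\end{proof}

\section{Free triples in semicomplete digraphs}
\label{triples}

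From now on $D=(V,A)$ is semicomplete. We write
\[x\to y \ \mbox{ if } xy\in A,\qquad
  x\sym y \ \mbox{ if } xy,yx\in A,\qquad
  x\mapsto y \ \mbox{ if } xy\in A \mbox{ and } yx\notin A.\]
The arc $xy$ is {\em symmetric} if $x\sym y$ and {\em non-symmetric} if $x\mapsto y$.
We have two rules.
\begin{itemize}
\item[(R1)] If $x\to y\to z\mapsto x$, then $[y,x]=[y,z]$. Equivalently, if
$x\to y\to z$ and $[y,x]\neq[y,z]$, then $x\to z$.
\item[(R2)] If $x\mapsto y\mapsto z\to x$, then $[x,y]=[x,z]=[y,z]$.
\end{itemize}
Rule (R1) comes straight from the definition of $\Gamma$, and (R2) is (R1) applied to
$z\to x\to y\mapsto z$ and to $y\to z\to x\mapsto y$.

It is remarked in \cite{ghx} that a semicomplete comparability digraph has a spanning
acyclic tournament. We need to obtain one directly from the condition on implication
classes.

\begin{lem}\label{number}
If no $I\in\mathcal{I}(D)$ satisfies $I=I^{-1}$, then the vertices of $D$ can be
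numbered $v_1,\dots,v_n$ so that $v_i\to v_j$ whenever $i<j$.
\end{lem}
\begin{proof}
It suffices to show that the non-symmetric arcs form no directed cycle, for then we
can number the vertices so that they all go forward. Suppose that
$x_0\mapsto x_1\mapsto\cdots\mapsto x_m\mapsto x_0$ is a shortest such cycle. Then
$m\geq2$, and any two non-consecutive vertices of the cycle are joined by symmetric
arcs. Hence $x_{i+1}\to x_0\to x_i\mapsto x_{i+1}$ for $1\leq i<m$, and (R1) gives
$[x_0,x_1]=[x_0,x_2]=\cdots=[x_0,x_m]$. Also $x_m\mapsto x_0\mapsto x_1\to x_m$, so
(R2) gives $[x_m,x_0]=[x_0,x_1]$. Thus $[x_m,x_0]=[x_0,x_m]$, a contradiction.
\end{proof}

A {\em triple} is a set of three distinct vertices. It is {\em symmetric} if all arcs
within it are symmetric. We call a triple $\{x,y,z\}$ {\em free} if
\[[x,y]\neq[x,z],\qquad [y,x]\neq[y,z],\qquad [z,x]\neq[z,y].\]
For instance, a circuit of length 3 in a consistent orientation $T$ lies on a free
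triple, because each of the three inequalities compares a class inside $T$ with a
class outside $T$. Free triples obey a third rule.
\begin{itemize}
\item[(R3)] If $\{x,y,z\}$ is free and $x\to y\to z$, then $x\to z$. If moreover
$x\mapsto y$ or $y\mapsto z$, then $x\mapsto z$.
\end{itemize}
The first assertion follows from (R1). If also $z\to x$, then applying it to
$y\to z\to x$ and $z\to x\to y$ gives $y\to x$ and $z\to y$. This proves the second.

The next three lemmas hold in every semicomplete digraph. The first exchanges one
vertex of a free triple.

\begin{lem}\label{exchange}
Let $\{x,y,z\}$ be a free triple and suppose that $x\to y\to z\to w\mapsto x$. Then
$\{w,y,z\}$ is a free triple with $[w,y]=[x,y]$ and $[w,z]=[x,z]$.
\end{lem}
\begin{proof}
We have $x\to y$ and, by (R3), $x\to z$. Since $w\mapsto x$, this shows
$w\notin\{y,z\}$. Now use (R1) three times. From $x\to z\to w\mapsto x$ we get
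$[z,w]=[z,x]\neq[z,y]$. So $y\to z\to w$ gives $y\to w$. Then $x\to y\to w\mapsto x$
gives $[y,w]=[y,x]$. Replacing $x$ by $w$ thus changes none of the classes in the
triple, so the new triple is free.
\end{proof}

In a symmetric triple the exchange can be repeated. This gives a counterpart of the
Triangle Lemma for graphs (cf.~\cite{golumbic}), close to the symmetric case of
\cite[Lemma~3.2]{ghx}.

\begin{lem}\label{symm}
Let $\{x,y,z\}$ be a symmetric free triple and let $(x',z')\in[x,z]$. Then
$\{x',y,z'\}$ is a symmetric free triple with $[x',y]=[x,y]$ and $[z',y]=[z,y]$.
\end{lem}
\begin{proof}
By induction it suffices to treat one step of $\Gamma$. As $x$ and $z$ play the same
role, assume that $(x,z)\,\Gamma\,(x',z')=(w,z)$ with $w\neq x$. Reversing all arcs if
necessary, we have $x\to z\to w\mapsto x$. Lemma~\ref{exchange} now gives everything
except that $\{w,y,z\}$ is symmetric. We know that $y\sym z\to w$, so by (R3) the
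triple is either symmetric or has both $y\mapsto w$ and $z\mapsto w$. In the latter
case (R2), applied to $y\mapsto w\mapsto x\to y$ and $z\mapsto w\mapsto x\to z$, gives
$[y,x]=[w,x]=[z,x]$. This is impossible as $\{x,y,z\}$ is free.
\end{proof}

For the other free triples, a single exchange produces a path of non-symmetric arcs
running backwards.

\begin{lem}\label{nonsym}
Let $\{x,y,z\}$ be a free triple with $x\to y\mapsto z$. If $[x,z]$ is nontrivial,
then there is a vertex $w$ with $y\mapsto w\mapsto x$ and $w\sym z$.
\end{lem}
\begin{proof}
By (R3), $x\mapsto z$. As $(x,z)$ is related by $\Gamma$ to another pair, there is a
vertex $w$ with $z\mapsto w\to x$ or $z\to w\mapsto x$.

Suppose that $z\mapsto w$. Then (R2) on $x\mapsto z\mapsto w\to x$ gives
$[x,z]=[x,w]=[z,w]$. So $[x,w]\neq[x,y]$, and (R1) on $w\to x\to y$ gives $w\to y$.
Now (R2) on $y\mapsto z\mapsto w\to y$ gives $[y,z]=[z,w]=[x,z]$, which is impossible
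as $\{x,y,z\}$ is free.

Hence $z\sym w\mapsto x$. By Lemma~\ref{exchange} the triple $\{w,y,z\}$ is free, and
(R3) on $y\mapsto z\to w$ gives $y\mapsto w$.
\end{proof}

\section{Recognition and characterization}
\label{recog}

Algorithm~\ref{alg} builds a consistent orientation $T$ one class at a time. We refer
to the pass through its inner loop with indices $i<k$ as {\em step $(i,k)$}. Thus step
$(i',k')$ is {\em earlier} than step $(i,k)$ if $k'<k$, or if $k'=k$ and $i'>i$.

\begin{algorithm}[ht]
\caption{}\label{alg}
\begin{algorithmic}[1]
\Require A semicomplete digraph $D$ on $n$ vertices.
\Ensure A comparability ordering of $D$, or ``none''.
\If {some $I\in\mathcal{I}(D)$ satisfies $I=I^{-1}$} \Return ``none''
\EndIf
\State number the vertices $v_1,\dots,v_n$ as in Lemma~\ref{number} and set
       $T=\emptyset$
\For {$k=2,3,\dots,n$}
  \For {$i=k-1,k-2,\dots,1$}
    \If {neither $(v_i,v_k)$ nor $(v_k,v_i)$ is in $T$}
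      \If {$(v_i,v_\ell),(v_\ell,v_k)\in T$ for some $\ell$ with $i<\ell<k$}
        \State add all pairs of $[v_i,v_k]$ to $T$
      \Else
        \State add all pairs of $[v_k,v_i]$ to $T$
      \EndIf
    \EndIf
  \EndFor
\EndFor
\State \Return the relation $\prec$ in which $x\prec y$ means $(x,y)\in T$
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{correct}
If $D$ is semicomplete and no $I\in\mathcal{I}(D)$ satisfies $I=I^{-1}$, then
Algorithm~\ref{alg} returns a comparability ordering of $D$.
\end{thm}
\begin{proof}
The algorithm adds exactly one of $I,I^{-1}$ for each class $I$. So the final set $T$
is a consistent orientation, and it forms a tournament on $V$. Call a triple
{\em cyclic} if it carries a circuit of length 3 in $T$. If no triple is cyclic, then
$\prec$ is a linear ordering and Proposition~\ref{order} finishes the proof.

Associate with each triple $\{v_i,v_j,v_k\}$, where $i<j<k$, the step $(i,k)$. Suppose
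that there is a cyclic triple, and choose one, $\{v_i,v_j,v_k\}$ with $i<j<k$, whose
step is earliest. Being cyclic, it is free.

\medskip
{\bf Case 1:} {\em A class is added at step $(i,k)$.} By then the steps $(i,j)$ and
$(j,k)$ are over. If $(v_i,v_j),(v_j,v_k)\in T$, the algorithm adds $(v_i,v_k)$ and
the triple is not cyclic. So the circuit is $(v_i,v_k),(v_k,v_j),(v_j,v_i)$. Since
$(v_i,v_k)$ was added, we have $(v_i,v_\ell),(v_\ell,v_k)\in T$ for some $\ell$ with
$i<\ell<k$, and clearly $\ell\neq j$. If $(v_j,v_\ell)\in T$, then
$\{v_j,v_\ell,v_k\}$ is cyclic. If $(v_\ell,v_j)\in T$, then $\{v_i,v_\ell,v_j\}$ is
cyclic. Both triples have steps earlier than $(i,k)$, a contradiction.

\medskip
{\bf Case 2:} {\em No class is added at step $(i,k)$.} Then $[v_i,v_k]$ contains a
pair $(v_p,v_q)$ such that $(p,q)$ or $(q,p)$ is an earlier step. In particular,
$[v_i,v_k]$ is nontrivial. We have $v_i\to v_j\to v_k$. If $v_j\mapsto v_k$, then
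Lemma~\ref{nonsym} gives a path $v_j\mapsto w\mapsto v_i$. If $v_i\mapsto v_j$, then
the same lemma with all arcs reversed gives a path $v_k\mapsto w\mapsto v_j$. Neither
path can exist, because every non-symmetric arc goes from a smaller index to a larger
one.

Hence $v_i\sym v_j\sym v_k$, and the triple is symmetric by (R3). By Lemma~\ref{symm},
$\{v_p,v_j,v_q\}$ is a triple whose pairs lie in the same classes as the corresponding
pairs of $\{v_i,v_j,v_k\}$. So it is cyclic too. But $p,j,q$ either are all less than
$k$ or all lie in $\{i+1,\dots,k\}$. Its step is therefore earlier than $(i,k)$, again
a contradiction.
\end{proof}

We now obtain the main theorem, which is \cite[Theorem~4.3]{ghx}.

\begin{thm}\label{main}
For a semicomplete digraph $D$, each of the following implies all the others:
\begin{enumerate}
\item $D$ has a comparability ordering;
\item $\tilde K_D$ is bipartite;
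\item every closed knotting walk in $D$ has even length;
\item no $I\in\mathcal{I}(D)$ satisfies $I=I^{-1}$;
\item no $I\in\mathcal{I}(D)$ contains a circuit.
\end{enumerate}
\end{thm}
\begin{proof}
If $\prec$ is a comparability ordering, then by Proposition~\ref{order} each class or
its inverse lies in $T_\prec$, which contains no circuit. So 1 implies 5. A class equal
to its inverse contains a circuit of length 2, so 5 implies 4. Theorem~\ref{correct}
shows that 4 implies 1. Statements 2, 3 and 4 are equivalent by
Proposition~\ref{knot}.
\end{proof}

The running time matches that of \cite[Theorem~4.4]{ghx}.

\begin{thm}\label{time}
Algorithm~\ref{alg} recognizes semicomplete comparability digraphs, and finds a
comparability ordering when there is one, in $\mathcal{O}(n^3)$ time.
\end{thm}
\begin{proof}
Correctness follows from Theorems~\ref{correct} and~\ref{main}. The implication
classes are the components of the graph of $\Gamma$ on $Z_D$, which can be built and
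searched in $\mathcal{O}(n^3)$ time. The numbering is a topological ordering of the
non-symmetric arcs. The tests at each of the $\mathcal{O}(n^2)$ steps take
$\mathcal{O}(n)$ time, and each pair is added to $T$ at most once.
\end{proof}

\section{Circuits in a single implication class}
\label{single}

On the way to Theorem~\ref{main}, Gao, Huang and Xu show that statements 4 and 5 are
equivalent class by class, even when $D$ is not a comparability digraph
\cite[Theorem~3.7]{ghx}. Our proof did not need this result, but it too follows from
the lemmas on free triples.

\begin{lem}\label{trivial}
The vertices of a free triple which is not symmetric can be named $x,y,z$ so that
$x\to y\to z$, $x\mapsto z$, and $[x,z]$ is trivial.
\end{lem}
\begin{proof}
Name the vertices so that $x\to y\to z$. By (R3), at least one of these two arcs is
non-symmetric and $x\mapsto z$. The statement is invariant under reversing all arcs,
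so assume that $y\mapsto z$. If $[x,z]$ is trivial we are done. Otherwise
Lemma~\ref{nonsym} gives $w$ with $y\mapsto w\mapsto x$ and $w\sym z$, and (R2) on
$w\mapsto x\mapsto z\to w$ gives
\[[w,x]=[w,z]=[x,z].\]
If $x\mapsto y$, then (R2) on $w\mapsto x\mapsto y\to w$ gives $[x,y]=[w,x]=[x,z]$,
contrary to freeness. So $y\to x\mapsto z$.

If $[y,z]$ is trivial we are done, with the names $x$ and $y$ exchanged. Otherwise we
obtain in the same way $w'$ with $x\mapsto w'\mapsto y$, $w'\sym z$ and
$[w',z]=[y,z]$. Since $[z,w']\neq[z,w]$, (R1) on $w'\to z\to w$ gives $w'\to w$. Now
(R2) on $w\mapsto x\mapsto w'\to w$ and on $x\mapsto w'\mapsto y\to x$ gives
$[w,x]=[x,w']=[x,y]$. Once more $[x,z]=[x,y]$, a contradiction.
\end{proof}

\begin{thm}\label{oneclass}
An implication class $I$ of a semicomplete digraph contains a circuit if and only if
$I=I^{-1}$.
\end{thm}
\begin{proof}
If $I=I^{-1}$, then $I$ contains a circuit of length 2. Suppose that $I\neq I^{-1}$
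and that $(x_0,x_1),\dots,(x_{k-1},x_0)$ is a shortest circuit in $I$, with indices
modulo $k$. Then $k\geq3$, the vertices $x_i$ are distinct, and $I$ is nontrivial.

By minimality $(x_i,x_{i+2})\notin I$, so each triple $\{x_i,x_{i+1},x_{i+2}\}$ is
free. It is not symmetric, as otherwise Lemma~\ref{symm} with $y=x_{i+2}$ would show
that $x_{i+2}$ occurs in no pair of $[x_i,x_{i+1}]=I$. Since $I$ is nontrivial,
Lemma~\ref{trivial} shows that $[x_i,x_{i+2}]$ is trivial and that each $i$ is of one
of two kinds:
\begin{itemize}
\item {\em forward}: $x_i\to x_{i+1}\to x_{i+2}$ and $x_i\mapsto x_{i+2}$;
\item {\em backward}: $x_{i+2}\to x_{i+1}\to x_i$ and $x_{i+2}\mapsto x_i$.
\end{itemize}
In particular $(x_2,x_0)\notin I$, so $k\geq4$. By (R1),
\begin{equation}\label{dom}
\mbox{if $u\mapsto v\to w$ and $[u,v]$ is trivial, then $u\to w$.}
\end{equation}
Hence the out-degree of $x_i$ in $D$ is larger than that of $x_{i+2}$ when $i$ is
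forward, and smaller when $i$ is backward. So both kinds occur, and we may assume that
$0$ is forward and $1$ is backward. This assumption is preserved when $I$ is replaced
by $I^{-1}$ and each $x_i$ by $x_{3-i}$, so we may also assume that $x_0\to x_3$.

The triple $\{x_0,x_3,x_1\}$ is free, because $[x_1,x_3]$ is trivial and
$(x_0,x_3)\notin I$ by minimality. As $x_0\to x_3\mapsto x_1$ and $[x_0,x_1]=I$ is
nontrivial, Lemma~\ref{nonsym} gives a vertex $w$ with $x_1\sym w\mapsto x_0$. By (R1)
on $x_0\to x_1\to w\mapsto x_0$, we have $[x_1,w]=I^{-1}\neq[x_1,x_2]$. So (R1) on
$x_2\to x_1\to w$ gives $x_2\to w$. Finally, (\ref{dom}) applied to
$x_0\mapsto x_2\to w$ gives $x_0\to w$, which contradicts $w\mapsto x_0$.
\end{proof}

\section{Concluding remarks and open problems}
\label{conclusion}

We have shown that the lexicographic method extends from graphs to semicomplete
digraphs once the vertices and pairs are taken in a suitable order. Semicompleteness
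is used in (R1), in the numbering of the vertices, and in the reduction from circuits
of arbitrary length to triangles. Our argument therefore does not address the
complexity of recognizing general comparability digraphs, a problem posed in
\cite{ghx}.

Checking a given ordering means testing whether its forward arcs and its backward arcs
each form a transitive relation. This takes two Boolean matrix multiplications, which
suggests the following question.

\begin{prob}
Can semicomplete comparability digraphs be recognized in
$\mathcal{O}(n^{3-\varepsilon})$ time for some $\varepsilon>0$?
\end{prob}

\end{document}
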